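\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{\bf Excluding a non-planar graph more quickly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The excluded clique theorem of Robertson and Seymour describes a graph with no $K_p$ minor as seen from a large wall. Once a few apex vertices are deleted, the graph is drawn in a surface of small genus, apart from a few vortices of small depth.

Kawarabayashi, Thomas and Wollan obtained exponential bounds for this theorem. Gorsky, Seweryn and Wiederrecht obtained polynomial ones: $O(p^{112})$ apex vertices and depth $O(p^{112})$, for walls of size $O(p^{115})$. We give a short proof with $O(p^{17})$ apex vertices and depth $O(p^{15})$, for walls of size $O(p^{18})$. The genus and the number of vortices remain $O(p^2)$.
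\end{abstract}

\section{Introduction}

This paper is about the bounds in the excluded clique theorem of Robertson and Seymour~\cite{RS16}. Graphs are finite, and constants hidden by $O(\cdot)$ are absolute. A \emph{minor} of $G$ is a graph that arises from a subgraph of $G$ by contracting edges. For large $p$, only an approximate description of the graphs with no $K_p$ minor is known. We ask how much has to be lost in the approximation.

\subsection{The excluded clique theorem}

Informally, a decomposition of a graph in a surface is a drawing whose crossings are confined to disks called cells. A cell attached to the rest of the graph at four or more vertices is a vortex. Its depth is the largest number of disjoint paths that can run through it from one part of its boundary to another. The decomposition is central with respect to a wall if no cell contains the bulk of that wall. The following is a first version of our result; the full statement is Theorem~\ref{thm:main}.

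\begin{theorem}\label{thm:intro}
There is a constant $c$ with the following property. Let $G$ have no $K_p$ minor, and let $W$ be a wall in $G$ of size at least $cp^{18}$. Then, for some set $A$ of $O(p^{17})$ vertices, $G-A$ has a $W$-central decomposition in a surface of Euler genus less than $2p^2$, with at most $31p^2$ vortices, each of depth $O(p^{15})$.
\end{theorem}

\subsection{In the context of earlier work}

The proof in~\cite{RS16} gives no explicit bounds. Kawarabayashi, Thomas and Wollan~\cite{KTW} found the first ones and conjectured that polynomials suffice. Gorsky, Seweryn and Wiederrecht~\cite{GSW} proved that conjecture. Their bounds, restated in \cite[Section~4.2]{GSTW}, are the best we know of.

\begin{center}
\begin{tabular}{l|ccccc}
 & wall & apex set & depth & Euler genus & vortices\\ \hline
\rule{0pt}{3ex}\cite{KTW} & $O(p^{10^7p^{26}})$ & $p^{10^7p^{26}}$ & $p^{10^7p^{26}}$ & $p(p+1)$ & $2p^2$\\
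\cite{GSW} & $O(p^{115})$ & $O(p^{112})$ & $O(p^{112})$ & optimal & $\frac12(p-3)(p-4)$\\
here & $O(p^{18})$ & $O(p^{17})$ & $O(p^{15})$ & $2p^2$ & $31p^2$
\end{tabular}
\end{center}

The improvement is in the first three columns. In the last two we lose constant factors. In particular, unlike~\cite{GSW}, we do not show that $K_p$ fails to embed in the surface.

Section~16 of~\cite{KTW} derives the global, tree-decomposition form of the theorem from the statement of the local one. Applied to Theorem~\ref{thm:main}, that derivation has bounds $O(f(O(p^{36})))$, where tree-width $f(n)$ forces an $n$-wall. This is $p^{324+o(1)}$ by~\cite{CT}, and $p^{216+o(1)}$ by the recent preprint~\cite{Haj}. The global bound in~\cite{GSW} is $O(p^{2300})$.

Our overall plan is that of~\cite{KTW,GSW}. We surround the undrawn part of the graph by nested cycles, find many disjoint paths across it, and draw a flat band of them. Building clique minors from crosses and jumps goes back to~\cite{RS13,KTW18}, and that $O(p^2)$ of them suffice is due to Chuzhoy~\cite{Chu}. Cozy nests and the idea of Lemma~\ref{lem:menger} come from~\cite{GSW}. The savings have two sources.
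\begin{itemize}
\item We work in a sphere with holes throughout. Each handle, crosscap or batch of apex vertices leaves behind a cross or a jump, and $p^2$ of these force a $K_p$ minor (Section~\ref{sec:layout}). The holes still to be treated are separated from one another only at the very end.
\item We straighten a crooked transaction so that it stays crooked, at the cost of two cycles of the nest (Lemma~\ref{lem:crooked}). In \cite[Lemma~4.5]{KTW} the number of cycles needed grows with the order of the transaction. Our lemma lets the construction finish in $O(p^4)$ rounds with only additive losses.
\end{itemize}

\section{Notation and the full statement}

\subsection{Societies and decompositions}

Surfaces are compact and may have boundary. A \emph{$\Sigma$-decomposition} of $G$ consists of finitely many closed disks in $\Sigma$, the \emph{cells}; finitely many points of $\Sigma$, the \emph{nodes}, identified with distinct vertices of $G$; and a subgraph $\sigma(c)$ for each cell $c$. Cells meet each other and the boundary of $\Sigma$ only in nodes. No node is interior to a cell, and the nodes in $\sigma(c)$ are those on $c$. Every edge, and every vertex that is not a node, lies in exactly one $\sigma(c)$. This is the notion of~\cite{KTW}, without the drawing inside the cells.

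A \emph{society} is a pair $(G,\Omega)$, where $\Omega$ is a cyclically ordered set of vertices. An \emph{$\Omega$-path} meets $\Omega$ exactly in its two ends. A \emph{cross} is a pair of disjoint $\Omega$-paths with alternating ends. A \emph{transaction} is a set of disjoint $\Omega$-paths joining two disjoint segments of $\Omega$, and the \emph{depth} of the society is the largest order of a transaction. In a society of depth $d$, any two disjoint segments can be separated by $d$ vertices.

A \emph{vortex} is a cell $c$ with at least four nodes. Its depth is that of the society formed by $\sigma(c)$ and these nodes. The \emph{breadth} of a decomposition is its number of vortices, and its \emph{depth} is their largest depth. A \emph{rendition} of $(G,\Omega)$ is a decomposition in a disk whose boundary nodes are $\Omega$, in order. The society is \emph{rural} if it has a vortex-free rendition.

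A path of a transaction is \emph{peripheral} if some segment contains both its ends and no other end of the transaction. A transaction with no peripheral path is \emph{crooked}. We say that an $\Omega$-path $P$ \emph{cuts off a flat cap} if a subgraph, attached to the rest of $G$ only along $P$, has a vortex-free decomposition in a disk bounded by a curve along $P$ and a curve carrying a segment of $\Omega$ between the ends of $P$. No path of a crooked transaction does this: the paths starting in the cap would stay there without crossing, and an innermost one would be peripheral.

\subsection{Walls and the main theorem}

An \emph{$r$-wall} is a subdivision of the elementary $r$-wall, which is the $2r\times r$ grid with alternate vertical edges and then the vertices of degree one removed. It has $r$ horizontal paths, $r$ vertical paths, an outer cycle and four corners. Its \emph{pegs} are vertices chosen to represent the degree-two vertices of the elementary wall. The horizontal and vertical paths of a \emph{subwall} are subpaths of those of the wall.

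Following~\cite{Chu}, a $K_p$ minor is \emph{grasped} by $W$ if each branch set meets $p$ horizontal or $p$ vertical paths of $W$. This is somewhat weaker than the definition in~\cite{KTW}, but it still implies that the tangle of $W$ controls the minor.

The next two notions are as in~\cite{KTW}. A wall $W'$ with outer cycle $C$ is \emph{flat in} a decomposition if there is a disk as follows. Its boundary meets cells only in nodes, and the nodes on its boundary lie on $C$ and include the pegs. It contains no vortex, and its cells contain $W'-V(C)$. For an $R$-wall $W$, a decomposition of $G-A$ is \emph{$W$-central} if no cell contains the side $Y$ of a separation $(X,Y)$ of order less than $R-|A|$ such that $Y\setminus X$ contains a horizontal and a vertical path of $W$.

\begin{theorem}\label{thm:main}
There is a constant $c$ such that the following holds for all $p,r\ge2$ and $R\ge c(pr+p^{18})$. Let $W$ be an $R$-wall in a graph $G$. Then either $W$ grasps a $K_p$ minor, or there are a set $A$ of at most $cp^{17}$ vertices, a closed surface $\Sigma$ of Euler genus less than $2p^2$, a $W$-central $\Sigma$-decomposition $\delta$ of $G-A$ of depth at most $cp^{15}$ and breadth at most $31p^2$, and an $r$-subwall of $W$ that avoids $A$ and is flat in $\delta$.
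\end{theorem}

\subsection{Results we quote}

We use the theorems of Menger, K\H onig and Erd\H os--Szekeres. We also use Gallai's theorem~\cite{Gal}: for a vertex set $U$, either there are $q$ disjoint paths each joining two vertices of $U$, or at most $2q-2$ vertices meet all such paths. Beyond these we need four results.

\begin{theorem}[\cite{RS9}; {\cite[Theorem 2.6]{KTW}}]\label{thm:two}
A society is rural if and only if it has no cross.
\end{theorem}

\begin{theorem}[\cite{RS9}; {\cite[Lemma 3.6]{KTW}}]\label{thm:gm9}
Let $m\ge4$. A society with no crooked transaction of order $m$ has a rendition of breadth at most one and depth at most $6m$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 8.1]{RS9}}]\label{thm:linear}
A society of depth at most $d$, with $\Omega=(v_1,\dots,v_n)$, has a path-decomposition $(X_1,\dots,X_n)$ with $v_i\in X_i$ and $|X_i\cap X_{i+1}|\le d$ for all $i$.
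\end{theorem}

\begin{theorem}[\cite{Chu}]\label{thm:flat}
There is a constant $c_0$ such that the following holds for $n,p\ge2$ and every wall $W$ in $G$ of size at least $c_0p(n+p)$. Either $W$ grasps a $K_p$ minor, or there are a set $A$ of at most $p$ vertices, an $n$-subwall $W_1$ avoiding $A$, and a separation $(X,Y)$ of $G-A$ such that $V(W_1)\subseteq Y$, the set $X\cap Y$ lies on the outer cycle of $W_1$ and contains its corners, and $(G[Y],X\cap Y)$ is rural.
\end{theorem}

\subsection{Skeletons}

Consider a vortex-free decomposition of a graph $G_0$. By splitting cells, we may assume that any two nodes of a cell $c$ are joined by a path in $\sigma(c)$ containing no third node. The \emph{skeleton} has the nodes as vertices, and an edge for each such pair, drawn alongside the cell. Its paths and cycles are curves along which the decomposition can be cut.

If $G=G_0\cup H$ and $H$ meets $G_0$ only in nodes, then the union of $H$ and the skeleton is the \emph{reduced graph} of $G$. Two disjoint paths cannot both pass through one cell. Hence disjoint paths in the reduced graph correspond to disjoint paths in $G$ with the same ends, and conversely if no end is interior to a cell. For the same reason, a clique model in the reduced graph whose branch sets are joined by a matching gives a clique model in $G$ with larger or equal branch sets.

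For the rest of the paper we fix $p$, $G$ and $W$, assume that $W$ grasps no $K_p$ minor, and put
\[\ell=p+10,\qquad \kappa=400p^3 .\]

\section{Routing in a nest}

Let $D$ be drawn without crossings in an annulus. A \emph{nest} of order $s$ is a sequence $C_1,\dots,C_s$ of disjoint cycles going round the annulus, listed from the inside out. Keep $C_s$, and replace $C_{s-1},\dots,C_1$ in turn by a cycle that goes round the annulus strictly inside the next one and has maximal inside. The resulting nest is \emph{cozy}.

In a cozy nest every vertex of $C_i$, for $i<s$, shares a face with a vertex of $C_{i+1}$, since otherwise $C_i$ could be pushed outwards. So each vertex of $C_i$ has a \emph{cut-line}: a curve from it to $C_s$ that meets $D$ in one vertex of each of $C_i,\dots,C_s$ and nowhere else. For $Z\subseteq V(C_i)$, let $Z^\uparrow$ be the set of vertices on the cut-lines from $Z$. Then $|Z^\uparrow|\le s|Z|$, and by planarity:
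\begin{itemize}
\item[(C)] A path that lies between $C_i$ and $C_s$ and avoids $Z^\uparrow$ meets at most one component of $C_i-Z$.
\end{itemize}

Let $a<b$. A \emph{leg} from $C_b$ to $C_a$ is a path between these cycles, starting on $C_b$, that meets $C_a$ only in its last vertex, the \emph{foot}. A \emph{column} is a path that meets each of $C_a,\dots,C_b$ in a subpath, in this order.

\begin{lemma}\label{lem:column}
In a cozy nest, consider disjoint legs from $C_b$ to $C_a$, and let $q\ge b-a+1$. Choose some of the legs so that cyclically consecutive chosen legs have at least $2q-1$ others between them. Then the chosen legs can be replaced by disjoint legs that have the same feet and are columns.
\end{lemma}

\begin{proof}
Between consecutive chosen legs, take a leg with $q-1$ unchosen legs on each side, and follow the cut-line from its foot as far as $C_b$. This curve contains at most $q$ vertices, whereas to reach a chosen leg it would have to meet $q+1$ legs. These curves therefore divide the annulus into sectors, each containing one chosen leg and a single subpath of each cycle.

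Traverse the leg from its foot. For each $i$, keep the part from its last vertex on $C_i$ to its next vertex on $C_{i+1}$. Join these parts along the cycles, within the sector.
\end{proof}

\begin{definition}
A \emph{rainbow} with ends $x_1,\dots,x_{2p+4}$ consists of disjoint paths joining $x_i$ to $x_{2p+5-i}$ for $i\le p$; the four middle ends are left free. A \emph{cross gadget} is a rainbow together with paths from $x_{p+1}$ to $x_{p+3}$ and from $x_{p+2}$ to $x_{p+4}$. A \emph{jump gadget} consists of two rainbows and a path joining a middle end of one to a middle end of the other. The paths of a gadget are pairwise disjoint.
\end{definition}

Part (ii) of the next lemma is a variant of \cite[Lemma~4.5]{KTW} for a single cross.

\begin{lemma}\label{lem:gadget}
Let $D$ lie between the first and last cycles of a nest $C_1,\dots,C_s$ with $s\ge\ell$, and let $J$ be a graph that meets $D$ only in $C_1$. Let $Q_1,\dots,Q_{2p+4}$ be disjoint columns from $C_1$ to $C_\ell$, in cyclic order, with outer ends $x_1,\dots,x_{2p+4}$.
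\begin{itemize}
\item[(i)] There is a rainbow with these ends that lies between $C_{10}$ and $C_\ell$ and avoids $Q_{p+1},\dots,Q_{p+4}$.
\item[(ii)] If $D$ has five disjoint paths from $C_1$ to $C_s$ and $(D\cup J,V(C_s))$ has a cross, then this rainbow extends to a cross gadget that uses nothing outside $C_\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), join $Q_i$ to $Q_{2p+5-i}$ along the arc of $C_{p+10-i}$ that avoids the middle columns.

For (ii), note that by planarity both paths of any cross use edges of $J$. Call the part of such a path from its first to its last edge in $J$ its \emph{body}. Choose a cross $P_1,P_2$ whose bodies have as few edges as possible, and let $U$ be the set of vertices of $D$ in the bodies.

Suppose that $U$ meets $C_5$. Then it meets each of $C_1,\dots,C_5$, so no four vertices separate it from $C_s$ in $D$. The four parts of the cross outside the bodies are disjoint paths from $C_s$ to $U$. Augmenting them gives five disjoint paths from $C_s$ to $U$, four of which end at the ends of the bodies. Disjoint paths across an annulus preserve cyclic order, so these four complete the bodies to a cross. The fifth ends at an internal vertex $y$ of a body, say that of $P_1$. Together with one of the two halves of the new $P_1$ at $y$, it still crosses $P_2$. This cross has a shorter body, a contradiction.

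So the bodies lie strictly inside $C_5$. Take the parts of $P_1$ and $P_2$ from the ends of the bodies to their first vertices on $C_8$, the cycles $C_5,\dots,C_8$, and the four middle columns from $C_5$ outwards. In their union no three vertices separate the ends of the bodies from $x_{p+1},\dots,x_{p+4}$. Four disjoint paths between these sets complete the gadget.
\end{proof}

\section{Crosses and jumps yield clique minors}\label{sec:layout}

We now define the structure that the proof maintains.

\begin{definition}
A \emph{layout} consists of a set $A\subseteq V(G)$, a sphere with holes $\Sigma_0$, and an edge-disjoint union $G-A=G_0\cup H$. The graph $G_0$ has a vortex-free $\Sigma_0$-decomposition, and $H$ meets it only in nodes on the boundary. We require the following.
\begin{itemize}
\item[(L1)] The skeleton contains the image $M$ of a subwall of $W$ of size at least $\kappa+p+2$, whose outer cycle bounds a disk $\Delta_0$. The top ends of $\kappa$ vertical paths of $M$, with at least $p$ further vertical paths to their left, are called \emph{terminals}. Let $\Gamma$ be the skeleton with all edges and all non-terminal vertices in $\Delta_0$ deleted.
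\item[(L2)] Each hole is surrounded by a nest in $\Gamma$ of order at least $2\kappa$, whose first cycle is joined to the terminals by $\kappa$ disjoint paths in $\Gamma$. The region between the hole and the last, or \emph{outer}, cycle is an annulus, the \emph{zone}. Zones are disjoint from each other and from $\Delta_0$.
\item[(L3)] Some holes are \emph{open}. The rest are partitioned into \emph{closed groups} of one or two holes. The graph $H$ is the disjoint union of a part attached only to open holes and, for each group, a part attached only to that group. This part together with the cells in the group's zones is the \emph{graph of the group}. It has a vortex-free decomposition in a disk, a M\"obius band, a cylinder or two disks, with the outer cycles of the group as boundary.
\item[(L4)] Some groups, including all that use a M\"obius band or a cylinder, are \emph{witnesses}. The graph of a witness with one hole has a cross on its outer cycle. The graph of a witness with two holes has a path between its outer cycles. This path may pass through one vertex of $A$, with both neighbours in $H$; different witnesses use different such vertices.
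\end{itemize}
\end{definition}

Making a nest cozy preserves these properties, so we always assume nests are cozy. We write $C_i$ for the $i$th cycle of whichever nest is under discussion, and $C_i^j$ for that of hole $j$. The \emph{core} consists of the part of the reduced graph of $G$ not in the skeleton, together with everything on or inside the cycles $C_1$.

The following will be used repeatedly.
\begin{itemize}
\item[($\dagger$)] Mark $\kappa$ cycles in every nest, and let $|X|<\kappa$. Any nest cycle $C$ that avoids $X$ is joined to a terminal by a path in $\Gamma-X$ that never goes inside $C$, nor inside the innermost marked cycle of another nest.
\end{itemize}
Indeed, one of the paths in (L2) avoids $X$, and we take its part after its last visit to $C$. In every other nest some marked cycle avoids $X$, and we shortcut the path along it.

To \emph{enlarge a hole to $C_i$} is to move the cells inside $C_i$ to $H$ and keep the nest $C_{i+1},C_{i+2},\dots$. By ($\dagger$) and Menger's theorem this preserves (L2), provided $2\kappa$ cycles remain.

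\begin{lemma}\label{lem:wires}
The reduced graph of $G$ does not contain $\binom p2$ disjoint gadgets with the following properties. They meet $\Delta_0$ exactly in their ends, which are terminals; the ends of each rainbow occur in their own order or its reverse; and different rainbows span disjoint intervals.
\end{lemma}

\begin{proof}
Suppose it does. Run $p$ paths, called wires, from left to right along the $p$ rows of $M$ below the top row. Number these rows $1,\dots,p$ downwards.

At a rainbow, and for any $a\le p$, we may lift the wires in rows $1,\dots,a-1$. They go up the vertical paths of $M$ to the $a-1$ innermost paths of the rainbow, follow these, and return to their rows. The wire in row $a$ can then be joined to any middle end along a vertical path. At a cross gadget we can instead send the wires in rows $a$ and $a+1$ through the cross. This interchanges them, and they are joined to each other along the unused vertical path below the leftmost end.

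Reversing the order of $p$ wires takes $\binom p2$ interchanges of neighbours, one for each pair. Carry out an initial sequence of these, one at each cross gadget. Use one jump gadget to join each remaining pair. The connecting paths are disjoint, and each wire meets $p$ vertical paths to the left of the terminals. So $W$ grasps a $K_p$ minor, a contradiction.
\end{proof}

\begin{lemma}\label{lem:transport}
Suppose that hole $i$ has $k_i$ disjoint columns from $C_1$ to $C_{\ell+1+k_i}$, where $\sum k_i\le\kappa$. Then their parts from $C_1$ to $C_{\ell+1}$ extend to disjoint paths that end at terminals. The extensions avoid everything else on or inside any cycle $C_{\ell+1}$.
\end{lemma}

\begin{proof}
Let $|X|<\sum k_i$. Some zone $i$ contains fewer than $k_i$ vertices of $X$. There one of the columns, and one of $C_{\ell+2},\dots,C_{\ell+1+k_i}$, avoid $X$. Apply ($\dagger$) with $C_{\ell+2},\dots,C_{\ell+1+\kappa}$ marked in every nest. It gives a path of the required kind that avoids $X$, so Menger's theorem applies.
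\end{proof}

\begin{lemma}\label{lem:spots}
The core does not have $p^2$ disjoint subgraphs $J$, each of one of the following kinds:
\begin{itemize}
\item[(a)] $J$ contains the cycle $C_1$ of a hole, and $J$ together with the part of the zone outside $C_1$ has a cross on the outer cycle;
\item[(b)] $J$ is connected and contains the cycles $C_1$ of two holes.
\end{itemize}
In particular, a layout has fewer than $p^2$ witnesses.
\end{lemma}

\begin{proof}
Suppose it does, and let $n\le2p^2$ be the number of holes named in (a) and (b). Put $k=8p+16$ and $q=\ell+1+k$, so that $2qk\le\kappa$ and $nk\le\kappa$. By (L2) and Lemma~\ref{lem:column}, each of these holes has $k$ disjoint columns from $C_1$ to $C_q$. Link them to the terminals by Lemma~\ref{lem:transport}, and label each terminal used by its hole.

By planarity the sequence of labels contains no pattern $i,j,i,j$. Hence it has at most $2n-1$ runs of equal labels, and fewer than $n/4\le p^2/2$ holes have five or more runs. Every other hole has a run of length at least $k/4=2p+4$. The order of a run agrees with the cyclic order of its columns.

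So for more than $p^2/2$ of the graphs $J$, all their holes have such a run. Lemma~\ref{lem:gadget} turns these graphs into disjoint gadgets. In case (b) the connecting path lies in $J$ and two middle columns. This contradicts Lemma~\ref{lem:wires}.
\end{proof}

\section{Bounding the number of open holes}

Let $O$ be the union of the open part of $H$ and the cells in the open zones. Let $\Omega_i$ be the cyclically ordered vertex set of the outer cycle of the open hole $i$. This hole is \emph{essential} if $O$ has a path from $\Omega_i$ to some other $\Omega_j$, or if $(O,\Omega_i)$ has a cross.

If hole $i$ is not essential, then by Theorem~\ref{thm:two} the components of $O$ that meet $\Omega_i$ form a rural society. We can then close the hole as a group on its own, moving any other component drawn in its zone to the open part of $H$. We write $I$ for the part of the core that belongs to the reduced graph of $O$.

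The next lemma is close in spirit to the treatment of bridges in~\cite{Chu}. Let $L$ be a subgraph of $I$. Let $Y_1,\dots,Y_n\subseteq V(L)$ be disjoint, and let $X_j\subseteq Y_j$ have no neighbour in $L$ outside $Y_j$. A \emph{jump from $j$} is a path in $I$ that starts in $X_j$, \emph{lands} in $V(L)\setminus Y_j$, and has no internal vertex in $L$. Given a set $Z$, the \emph{territory} of $j$ consists of $X_j$ and the components of $I-V(L)-Z$ adjacent to it.

\begin{lemma}\label{lem:jumps}
For every $q\ge1$, one of the following holds.
\begin{itemize}
\item[(i)] There are disjoint jumps from $q$ distinct indices, none of which lands in the set $Y_j$ of one of these indices.
\item[(ii)] There are sets $Z\subseteq V(I)$ and $E\subseteq\{1,\dots,n\}$ with $|Z|+|E|\le5q$ such that $Z$ meets every jump from every $j\notin E$.
\end{itemize}
\end{lemma}

\begin{proof}
Contract each $X_j$ to a vertex, delete the rest of $L$, and apply Gallai's theorem to the contracted vertices. If there are $q$ disjoint paths, then (i) holds. Otherwise there are a set $Z_1$ of vertices outside $L$ and a set $E_1$ of indices, with $|Z_1|+|E_1|<2q$, such that the territories of the indices outside $E_1$, taken with respect to $Z_1$, are disjoint and non-adjacent.

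Join each such index $j$ to every vertex of $V(L)\setminus Y_j$ adjacent to its territory. If this bipartite graph has a cover of size less than $3q$, then adding the cover to $Z_1$ and $E_1$ gives (ii). Otherwise, by K\H onig's theorem, there are disjoint jumps from $3q$ distinct indices. Direct an edge from $j$ to $j'$ when the jump from $j$ lands in $Y_{j'}$. This graph has no loops and has out-degrees at most one, so it is $3$-colourable. A largest colour class gives (i).
\end{proof}

In case (ii), call $j$ \emph{clean} if $j\notin E$ and $Y_j\cap Z=\emptyset$. All but at most $5q$ indices are clean, and clean indices have disjoint territories.

\begin{lemma}\label{lem:cleanup}
Suppose a layout has more than $31p^2$ open holes, all essential, with nests of order at least $2\kappa+2$. Then adding at most $15p^2$ vertices to $A$ and enlarging the open holes to $C_2$ gives a layout with one more witness.
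\end{lemma}

\begin{proof}
Let $L$ be the union of the cycles $C_1^j$ of the open holes, and let $X_j=Y_j=V(C_1^j)$. Apply Lemma~\ref{lem:jumps} with $q=3p^2$.

Suppose (i) holds. If $a\ge2$ of the jumps land on one cycle, join them in consecutive pairs along it, obtaining at least $a/3$ paths. If just one lands on a cycle, keep it. This gives $p^2$ subgraphs of kind (b), contrary to Lemma~\ref{lem:spots}.

So (ii) holds, and more than $16p^2$ holes are clean. By Lemma~\ref{lem:spots}, fewer than $p^2$ of them have a cross in their territory and zone. Hence more than $15p^2\ge|Z|$ holes become inessential when $Z$ is deleted. Each of them was essential, so the components of $O-Z$ meeting its outer cycle have a neighbour in $Z$. Two of these holes share such a neighbour $z$. Enlarge the open holes, add $Z$ to $A$, and close these two holes as a witness through $z$.
\end{proof}

\section{Straightening a transaction}

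From now on the $h$ open holes have nests of a common order $s$, which can be arranged by discarding inner cycles. Let $F$ be the reduced graph of $O$, with the outer cycles included. A path in $F$ is \emph{straight} if it begins and ends with a column between $C_3$ and $C_s$, and no other vertex of it lies on or outside a cycle $C_3$.

\begin{lemma}\label{lem:menger}
If $F$ has $5s(m+h)$ disjoint paths from $\Omega_1$ to $\bigcup_{j\ne1}\Omega_j$, then it has $m$ disjoint straight ones.
\end{lemma}

\begin{proof}
We may assume each path begins and ends with a leg from $C_s$ to $C_2$. In each zone choose every $2s$th leg, as in Lemma~\ref{lem:column}, so that an arc of $C_2$ with no chosen foot has fewer than $4s$ feet. Let $F'$ be the part of $F$ that is not strictly outside any cycle $C_2$.

If $F'$ has $m$ disjoint paths from the chosen feet of hole~$1$ to the other chosen feet, we extend them by the columns of Lemma~\ref{lem:column}. Otherwise a set $Z$ with $|Z|<m$ separates these feet in $F'$. Discard the given paths that meet $Z$ or a cut-line from a vertex of $Z$ on some $C_2$. Also discard those with a foot in a component of some $C_2-Z$ that has no chosen foot. Fewer than $sm+4s(m+h)$ paths are discarded, so one remains. By (C), its excursions outside the cycles $C_2$ can be replaced by arcs of these cycles that avoid $Z$. This contradicts the choice of $Z$.
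\end{proof}

This argument mixes the paths, so it need not preserve crookedness. For crooked transactions we argue differently.

\begin{lemma}\label{lem:crooked}
There is a constant $c_1$ such that, for $m\ge4$, if $(F,\Omega_1)$ has a crooked transaction $\cP$ of order at least $c_1sm$, then it has a crooked transaction of $m$ straight paths.
\end{lemma}

\begin{proof}
We first apply Theorem~\ref{thm:gm9} to an inner society. If that gives a rendition, we use the rendition to find a small set that meets every path of $\cP$.

\step1
Delete everything that lies on neither $\cP$ nor a nest cycle. For each hole $j$, let $R_j$ be the cycle with minimal inside that surrounds $C_1^j$ and is disjoint from it. Between $C_1^j$ and $R_j$ there are only paths with both ends on $C_1^j$, and \emph{rungs}, which are subpaths of $\cP$ from $C_1^j$ to $R_j$. Suppress the internal vertices of the rungs, and the vertices of $R_j$ not on $C_2^j$; all of these have degree two. Every vertex of $R_j$ now has a cut-line, so (C) and Lemma~\ref{lem:column} hold with $R_j$ in place of $C_2^j$. Let $D_j$ be the part of the zone on or outside $R_j$, and let $G'$ be the part of the graph not strictly outside any $R_j$.

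No path of $\cP$ cuts off a flat cap. So each uses a rung of hole~$1$, and begins and ends with a leg to $R_1$. Choose every $2s$th leg, and let $\Phi$ be the set of chosen feet. They divide $R_1$ into \emph{arcs}, each with at most $4s$ feet. Each arc has a rung at an internal vertex, because a path with a foot there cannot pass the neighbouring chosen legs before it takes a rung. In particular, $G'$ has four disjoint paths from $\Phi$ to $C_1^1$. Discard the components of $G'$ that avoid $\Phi$. Then $G'$ stays connected when any one arc is deleted.

If $(G',\Phi)$ has a crooked transaction of order $m$, we extend it by the columns of Lemma~\ref{lem:column} and are done. So by Theorem~\ref{thm:gm9} we may assume that $(G',\Phi)$ has a rendition in which every cell but one, $c^*$, has at most three nodes, and $c^*$ has depth at most $d=6m$. We allow $c^*$ to be empty.

\step2
Suppose a cell $c\ne c^*$ includes $R_j$ or $C_1^j$. Then $j\ne1$, by the four paths above. We put $D_j$ into $c$, and in the second case also $R_j$ and the rungs, and we pay no further attention to hole $j$.

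In all other cases, a cell $c\neq c^*$ containing an edge of $R_j$ has two nodes on $R_j$. It therefore contains at most one vertex of $C_1^j$, and that vertex is its third node. The edges of $R_j$ and the rungs in $c$ form a plane fan, and anything else in $c$ is attached only at the third node. After splitting such cells, every edge of $R_j$ outside $c^*$ is a cell on its own. Thus at each vertex of $R_j$ outside $\sigma(c^*)$, every rung leaves $R_j$ on a definite side.

\step3
Call an arc, or a cycle $R_j$ with $j\ne1$, \emph{bad} if it meets $\sigma(c^*)$, and \emph{good} otherwise. We claim that from any vertex $y\notin V(\sigma(c^*))$ of a bad arc or cycle there is a curve to $c^*$ that meets the cells only in $O(d)$ vertices of that arc or cycle.

Let $y$ lie on $R_j$, and let $Y$ be the maximal subpath of $R_j$ through $y$ with no internal vertex in $\sigma(c^*)$; its ends may coincide. Closing $Y$ up through $c^*$ gives a closed curve with two sides. Some set $X$ of at most $d$ vertices separates, in $\sigma(c^*)$, the nodes on one side from those on the other. The cycle $C_1^j$ is disjoint from $Y$, so it can pass from one side to the other only through $X$.

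As we move along $Y$, the inner ends of the rungs move monotonically round $C_1^j$. Hence the side on which the rungs leave $Y$ changes at most $2d$ times. Follow the arc or cycle from $y$ towards $c^*$ on the side free of rungs, crossing it at a vertex whenever that side changes. This proves the claim.

\step4
Since $G'$ minus a good arc is connected, nothing is drawn between that arc and the part of the boundary joining its ends. So we can draw $D_1$ around the rendition, attached along the good arcs and at $\Phi$, with the interior of each bad arc replaced by a \emph{copy}. All rungs of a good cycle $R_j$ leave it on the same side, so we can draw $D_j$ next to it on the other side. For bad cycles we omit $D_j$. The result is a rendition of a society $(G^*,\Omega_1)$ whose only possible vortex is $c^*$.

Call a vertex of $G^*$ \emph{bad} if it lies in $\sigma(c^*)$, on a bad arc or cycle, or on a copy. Each path of $\cP$ is a path in $G^*$ up to its first bad vertex. Such a vertex exists. Otherwise the path would cut off a disk not containing $c^*$. This disk contains no bad vertex, because all bad vertices are joined to $c^*$ through bad vertices. So it would be a flat cap.

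\step5
Let $\cP$ join the segments $S_1$ and $S_2$, and let $P$ and $P'$ be the paths with the first and last ends in $S_1$. Follow each from $S_1$ to its first bad vertex, and continue to $c^*$ by Step~3. If that vertex is on a copy, first go alongside the copy to an end of the arc. Join the two curves through $c^*$, or shortcut them if they meet, and cut $\sigma(c^*)$ with $d$ vertices.

This gives a separation of $G^*$ in which the other ends of $\cP$ in $S_1$ lie on one side and those in $S_2$ on the other. Its separator consists of vertices of $P\cup P'$ that are not bad, and $O(d)$ bad vertices. Let $Z$ be the set of these bad vertices, with copies replaced by their originals.

Call a bad arc \emph{damaged} if it meets $Z$. Let $Z'$ consist of the ends of the damaged arcs and the vertices of $Z$ on bad arcs and cycles. Discard $P$, $P'$, the paths that meet $Z$ or a cut-line from $Z'$, and the paths with a foot on a damaged arc. Only $O(sd)$ paths are discarded, so if $c_1$ is large then some $Q\in\cP$ remains.

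Divide $Q$ into subpaths in $G'$ and maximal subpaths in the graphs $D_j$. We check that none of them changes sides. This is clear for those in $G'$, and for those in a graph $D_j$ with $j\ne1$ that was included in $G^*$. Consider next a subpath in $D_j$ for a bad cycle $R_j$, or a subpath in $D_1$ that meets a damaged arc. By (C), both its ends lie in one component of $R_j-Z'$, and that component avoids the separator. Any other subpath in $D_1$ is a path of $G^*$ that avoids the separator, and an undamaged bad arc lies on the same side as its copy. So both ends of $Q$ lie on the same side, a contradiction.
\end{proof}

\section{Finding flat bands}

In this section and the next, $h\le31p^2$ and $s\ge12\kappa$. We are given a set $\cQ$ of $m$ disjoint straight paths. Either they run from $\Omega_1$ to the other sets $\Omega_j$, or they form a crooked transaction in $(F,\Omega_1)$.

Discard the first two cycles of every open nest and renumber. Each path of $\cQ$ now consists of a \emph{first column} at hole~$1$, a \emph{middle} in $I$ with no internal vertex on any $C_1$, and a \emph{last column}. The first columns are consecutive round hole~$1$.

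Let $G_\ell$ consist of the open part of $H$ and the cells inside the cycles $C_\ell$ of the open holes. A \emph{band} in $G_\ell-Z$ is a subgraph $B$ with a vortex-free decomposition in a rectangle, as follows.
\begin{itemize}
\item The vertices of $B$ on the cycles $C_\ell$ form two disjoint subpaths. They are the nodes on two opposite sides, the \emph{ends}, in order.
\item $B$ meets the rest of $G_\ell-Z$ only in nodes on the other two sides, the \emph{banks}.
\item Every component of $B$ meets an end or a bank.
\end{itemize}
The \emph{width} of $B$ is the number of paths of $\cQ$ that run through it from end to end, avoiding the banks. Any two of these paths bound a narrower band. A band with both ends at hole~$1$ is \emph{twisted} if gluing its rectangle to that hole along its ends gives a non-orientable surface.

\begin{lemma}\label{lem:band}
There is a constant $c_2$ such that the following holds if $w\ge p^2$ and $m\ge c_2p^5w$. There are a set $Z\subseteq V(I)$ with $|Z|\le175p^2$, and more than $|Z|$ disjoint bands of width at least $w$ in $G_\ell-Z$. If $\cQ$ is a transaction, then either all these bands are twisted, or none is and no two cross.
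\end{lemma}

\begin{proof}
\step1
Order the last columns hole by hole, and cyclically within each hole; at hole~$1$, start after the first columns. Take every $u$th path of $\cQ$ in the order of the first columns, where $u=\lceil(w+175p^2)/\ell\rceil+1$. If $c_2$ is large, the Erd\H os--Szekeres theorem gives $431p^2(6\ell+1)$ of these paths whose last columns are monotone. Call them \emph{frames}.

Divide the frames into \emph{blocks} of $6\ell+1$ consecutive ones. At least $400p^2$ blocks have all their last columns at one hole, and we keep only these.

Write the frames of a block as $Q_{-3\ell},\dots,Q_{3\ell}$. Let $\Lambda(a)$ be the ladder formed by the middles of $Q_{-a},\dots,Q_a$ and the two arcs of cycles $C_1$ spanned by their columns. Put $X=V(\Lambda(\ell))$ and $Y=V(\Lambda(2\ell))$. Let $L$ be the union of the cycles $C_1$ of the open holes and the middles of all frames.

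For $a\in\{\ell,2\ell\}$, the ladder $\Lambda(a)$ is surrounded by a nest of order $\ell$. Its $i$th cycle consists of subpaths of $Q_{-(a+i-1)}$ and $Q_{a+i-1}$ and two arcs of cycles $C_i$. These cycles, with the two pieces of the skeleton that they span, can be drawn in an annulus. Hence Lemma~\ref{lem:gadget} applies to this nest and the first columns of $2p+4$ frames in $\Lambda(\ell-1)$.

There cannot be $p^2$ disjoint gadgets obtained in this way that use nothing outside the cycles $C_{\ell+1}$ and avoid one another's first columns. Otherwise Lemma~\ref{lem:transport} links these columns to the terminals. It preserves their cyclic order, so the ends of at most one rainbow fail to be consecutive. This contradicts Lemma~\ref{lem:wires}.

\step2
Apply Lemma~\ref{lem:jumps} to the blocks with $q=35p^2$, and suppose that (i) holds. Delete from $L$ the sets $Y$ of the $q$ blocks concerned. For each of these blocks, add the last columns of $Q_{\pm3\ell}$ as far as $C_{\ell+1}$. At each hole, add an arc of $C_{\ell+1}$ that joins the added columns and avoids all first columns.

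The resulting graph has maximum degree at most four and at most $h$ components. It contains all the landing points and avoids the nests around the $q$ ladders $\Lambda(\ell)$.

In a tree of maximum degree four, $a$ marked vertices contain the ends of at least $(a-1)/4$ disjoint paths. To see this, root the tree at a leaf and repeatedly remove a minimal rooted subtree with at least two marks; it has at most four. So we can join up at least $(q-h)/4\ge p^2$ pairs of jumps. By Lemma~\ref{lem:gadget}(i) this gives $p^2$ jump gadgets, contrary to Step~1.

Thus (ii) holds, with $|Z|\le175p^2$ and at least $225p^2$ clean blocks.

\step3
Fix a clean block. Its two \emph{regions} are the parts of the skeleton between $C_1$ and $C_\ell$ that lie between the first, respectively last, columns of $Q_{-2\ell}$ and $Q_{2\ell}$. Let $V^\circ$ consist of $Y$, the territory of the block, and the vertices of the regions.

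Let $B^+\subseteq G_\ell-Z$ consist of $V^\circ$ and the following:
\begin{itemize}
\item the edges of $H$ with both ends in $V^\circ$;
\item the graphs $\sigma(c)-Z$ for the cells $c$ of $G_\ell$ that have a node in $V^\circ$ and all their nodes in $V^\circ\cup Z$;
\item a path for each remaining skeleton edge of $G_\ell$ with both ends in $V^\circ$.
\end{itemize}
Let $\Omega^+$ be the set of vertices of the regions on the cycles $C_\ell$, ordered by the outer cycle of the nest around $\Lambda(2\ell)$.

A cross in $(B^+,\Omega^+)$ gives a cross gadget, by Lemma~\ref{lem:gadget}(ii) applied to that nest. Clean blocks have disjoint territories, so by Step~1 fewer than $p^2$ of them have a cross. By Theorem~\ref{thm:two}, more than $|Z|$ of the societies $(B^+,\Omega^+)$ are rural.

\step4
In a vortex-free rendition of such a society, let $B$ be the part between $Q_{-\ell}$ and $Q_\ell$, omitting components that meet neither an end nor a bank.

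Let $S$ consist of $Y\setminus X$ and the columns of $Q_{\pm2\ell}$ up to $C_\ell$. Every jump from the block meets $Z$. So only vertices of $S$ have neighbours outside $V^\circ$ in the reduced graph of $G_\ell-Z$. Consequently $B^+$ is attached to the rest of $G_\ell-Z$ only in $S$ and on paths that replace edges within $S$. All these vertices are joined in $B^+$ to vertices of $\Omega^+$ outside $B$, by paths that avoid $Q_{-\ell}$ and $Q_\ell$. Hence none of them lies in $B$, and $B$ is a band.

At least $2\ell(u-1)-|Z|\ge w$ paths of $\cQ$ start between $Q_{-\ell}$ and $Q_\ell$ and avoid $Z$. Each is a frame, or has its middle in the territory apart from a last vertex in $Y$. So it runs through $B$. The final assertion of the lemma holds because the frames are monotone.
\end{proof}

\section{Attaching bands}

Here $s$ again denotes the order of the open nests before their first two cycles were discarded.

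\begin{lemma}\label{lem:round}
There is a constant $c_3$ such that, if all open holes are essential and $m\ge c_3p^5s$, then there is a layout of one of the following kinds.
\begin{itemize}
\item[(i)] It has one more witness, at most $175p^2$ more vertices in $A$, and open nests of order at least $s-8\kappa$.
\item[(ii)] It has the same set $A$ and the same witnesses. It has $h+1$ open holes, all essential, with nests of order at least $s-\ell-2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_0=2s+10\kappa$, and apply Lemma~\ref{lem:band} with $w=3w_0+6$. Enlarge the open holes to $C_\ell$ and renumber their nests $C_1,\dots,C_t$, where $t=s-\ell-2$. To \emph{attach} a band is to glue its rectangle to $\Sigma_0$ along its ends and move its graph from $H$ to $G_0$.

A hole created in this way receives a nest by the following rule. For its $i$th cycle, follow the boundary of the hole. Use $C_i$ where the boundary runs along an old hole. Where it runs along a band, use the $(\kappa+i)$th path of $\cQ$ counted from the bank. The $\kappa$ paths nearest to a bank are \emph{spare}. Since the bands have width at least $w_0$, cycles from opposite banks do not meet.

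\smallskip\noindent\textbf{Case 1: some band ends at a hole $j\ne1$.}
Add $Z$ to $A$ and attach the band, which merges holes $1$ and $j$. Put $b=t-2\kappa-1$. Remove the annulus between $C_b^1$ and $C_{b+1}^1$, moving its cells to $H$. The part of the old zone inside $C_b^1$ is now an annulus attached by the band to hole $j$, so the surface is again a sphere with holes.

The two holes left by the removed annulus have nests $C_{b+2}^1,\dots,C_t^1$ and $C_{b-1}^1,\dots,C_{b-2\kappa}^1$. We close them as a witness that uses a cylinder; a first column supplies the path. The merged hole receives $b-2\kappa-1$ cycles by the rule.

\smallskip\noindent\textbf{Case 2: some band is twisted.}
Add $Z$ to $A$ and attach the band. Number its paths consecutively as $Q_i$, with $Q_0$ in the middle. Orient the old cycles $C_i$ so that they meet the first columns in increasing order and then the last columns in increasing order. Put $b=t-3\kappa-1$.

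For $1\le i\le2\kappa+1$ define a cycle $N_i$ as follows. Start where the first column of $Q_i$ meets $C_{b+i}$. Follow $Q_i$ through the band to $C_{b-i}$, and follow $C_{b-i}$ to the first column of $Q_{-i}$. Then follow $Q_{-i}$ through the band to $C_{b+i}$, and follow $C_{b+i}$ back to the start.

These cycles are disjoint and bound nested M\"obius bands. Remove the one bounded by $N_1$, moving its cells to $H$. This leaves a sphere with holes. The new hole has the nest $N_2,\dots,N_{2\kappa+1}$, and we close it as a witness. The first columns of $Q_{-2\kappa-2}$ and $Q_{-2\kappa-3}$ give a cross on its outer cycle. The open hole receives $b-2\kappa-2$ cycles by the rule.

\smallskip\noindent\textbf{Case 3: all bands are untwisted and have both ends at hole $1$.}
Here $\cQ$ is crooked. Divide each band into disjoint left, middle and right bands of width at least $w_0$.

Suppose first that every middle band has a neighbour in $Z$. Then two of them share a neighbour $z\in Z$. Add $Z$ to $A$ and attach the corresponding two left and two right bands. Hole~$1$ splits into five holes, each with $t$ cycles. The second and fourth of these contain only the rest of the two original bands. We close them as a witness through $z$ that uses two disks.

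Otherwise some middle band has no neighbour in $Z$, so it is a band in $G_\ell$. Attach it without deleting anything. Hole~$1$ splits into two holes, each with $t$ cycles. Let $Q\in\cQ$ run through the band between the two new zones. If one of the new holes were inessential, a vortex-free rendition of its zone would show that $Q$ cuts off a flat cap of the old society $(O,\Omega_1)$. This is impossible, as $\cQ$ is crooked. The other open holes remain essential, because any path from their outer cycles to $\Omega_1$ meets the outer cycle of a new hole. So this subcase gives (ii), and all the others give (i).

\smallskip
It remains to verify the paths in (L2). In every case, the $\kappa$ outermost cycles of each old nest survive in the new skeleton, together with everything outside them. By ($\dagger$) and Menger's theorem, the nests made of old cycles that keep their outer cycle still satisfy (L2).

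For each other nest, it suffices by ($\dagger$) to find $\kappa$ disjoint paths from its first cycle that cross the $\kappa$ outermost cycles of an old nest. In Case~1, use the last columns of spare paths for the merged hole, and any $\kappa$ paths through the band for the nest starting with $C^1_{b-1}$. In Case~2, use the first columns of the spare paths of largest index for the open hole. For the witness, use the first columns of $Q_{-2\kappa-2},\dots,Q_{-3\kappa-1}$ from $C_{b+2}$ outwards. In Case~3, use the first columns of spare paths.
\end{proof}

\section{Bounded depth vortices and the proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\begin{align*}
s_0&=12\kappa+8\kappa p^2+(\ell+2)p^2(31p^2+1)=O(p^5),\\
m&=\lceil c_3p^5s_0\rceil=O(p^{10}),\\
k&=\lceil c_1s_0m\rceil+5s_0(m+31p^2)=O(p^{15}).
\end{align*}
Let $d=6k$ and $a=p+175p^4+31p^2k=O(p^{17})$, and let $n=5r+a+2d+\kappa+p+10$.

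\step1
We construct a first layout. If $c$ is large, Theorem~\ref{thm:flat} gives a set $A$ and a subwall $W_1$ of size $n+2s_0+10$ that lies in a rural society. Fix a vortex-free rendition of this society.

Away from the outer cycle of $W_1$, the intersection of a horizontal and a vertical path is joined to the four corners by four paths that are disjoint outside the intersection. So it cannot lie in the interior of a cell, and it contains a node. The horizontal and vertical paths therefore give a grid-like subgraph of the skeleton.

Let $W_2$ be the central $n$-subwall, and let $M$ be its image. The cycles of $W_1$ surrounding $W_2$ give a nest of order $s_0$ around the boundary of the disk, and the vertical paths give the paths in (L2). With the rest of $G-A$ as $H$, this is a layout with one open hole. No later step changes the cells that meet $W_2$.

\step2
Repeat the following round. Close every inessential open hole. If more than $31p^2$ open holes remain, apply Lemma~\ref{lem:cleanup}. Otherwise, look for an open hole $i$ such that $O$ has $k$ disjoint paths from $\Omega_i$ to the other sets $\Omega_j$, or $(O,\Omega_i)$ has a crooked transaction of order $k$. If there is one, apply Lemma~\ref{lem:menger} or Lemma~\ref{lem:crooked}, and then Lemma~\ref{lem:round}. If there is none, stop.

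By Lemma~\ref{lem:spots}, fewer than $p^2$ rounds add a witness. Each other round adds an essential open hole, so at most $31p^2$ such rounds occur in a row. By the choice of $s_0$, the open nests always have order at least $12\kappa$, and the lemmas remain applicable. The process therefore stops, with $|A|\le p+175p^4$ and at most $31p^2$ open holes.

\step3
For each open hole $i$, add to $A$ a set of fewer than $k$ vertices that separates $\Omega_i$ from the other sets $\Omega_j$ in $O$. Now $|A|\le a$.

The components of $O-A$ that meet $\Omega_i$ form a society with no crooked transaction of order $k$. By Theorem~\ref{thm:gm9}, it has a rendition of breadth at most one and depth at most $d$. Replace the hole and its zone by this rendition. Put any remaining components in a cell with no nodes. Replace the holes and zones of each closed group by the decomposition in (L3).

We obtain a decomposition of $G-A$ in a closed surface, of breadth at most $31p^2$ and depth at most $d$. Each witness contributes at most two to the Euler genus, which is therefore less than $2p^2$.

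\step4
We make the decomposition $W$-central, following \cite[Section~12]{KTW}. It is enough that no cell contains both a horizontal and a vertical path of $W$.

More than $2d+3$ vertical paths of $W$ pass through $W_2$ and avoid $A$. Each of them contains a node and has a vertex outside all vortices. If a cell contains a horizontal path, then each of these vertical paths contains a node of that cell. So the cell is a vortex.

For a vortex, take the path-decomposition of Theorem~\ref{thm:linear}. The unions of a horizontal and a vertical path contained in the vortex are connected and pairwise intersect. Hence some bag $X_i$ meets all of them. The set
\[Z=(X_i\cap X_{i-1})\cup(X_i\cap X_{i+1})\cup\{v_i\}\]
has at most $2d+1$ vertices and separates $X_i$ from the rest of $G-A$. A union that avoided $Z$ would lie in $X_i\setminus Z$, and then each of the vertical paths above would meet $Z$. There are too many of them for this.

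Add the set $Z$ of every vortex to $A$. This increases neither depth nor breadth, leaves $|A|=O(p^{17})$, and gives a $W$-central decomposition $\delta$.

\step5
Finally, let $W'$ be an $r$-subwall formed from every fifth horizontal and vertical path in the interior of $W_2$. It avoids $A$. The image of its outer cycle bounds a vortex-free disk whose cells contain the rest of $W'$. By Step~1, each subpath of the outer cycle between consecutive branch vertices of $W'$ that needs pegs contains enough nodes to serve as those pegs. So $W'$ is flat in $\delta$.
\end{proof}

\end{document}
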